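\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathcal E}

\begin{document}

\begin{center}
{\large\bf Reductions of arbitrary order for multidimensional PDEs having the form of a one-dimensional flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study reductions of the $(M+1)$-dimensional equation $u_t+w_{x_1}=0$ to a single $M$-dimensional PDE whose order and form are not prescribed. The flux $w$ has order $m\ge2$ and an irreducible principal symbol. For $w=Lu+f(u)$, where $L$ has constant coefficients and its symbol involves all $M$ directions, every reduction is of one of three types: Zenchuk's relation between $u$ and $w$, a linear first order equation, or $u_{x_1x_1}=0$. This covers the three-dimensional Zakharov--Kuznetsov equation. For an arbitrary nonlinear flux we prove a dichotomy: either all reductions have transversal order at most $4m^4$, or a hodograph-type change of variables linearizes the equation.
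\end{abstract}

\section{Introduction}

The method of characteristics replaces the Hopf equation $u_t+uu_x=0$ with the relation $x-tu=X(u)$, in which $t$ is merely a parameter. Relations of this kind survive the addition of dispersion, but then they contain derivatives. For instance, the Korteweg--de Vries (KdV) equation
\[
u_t+uu_x+u_{xxx}=0
\]
is compatible with ODEs of arbitrarily high order, the Novikov equations, which yield its finite-gap solutions \cite{N}. Such relations are called differential constraints, invariant manifolds or generalized conditional symmetries \cite{SSY,K1,FL,Zh}. Those of first order are the subject of the nonclassical method \cite{BC}. In one space dimension, finding all of them is equivalent to solving the original equation \cite{KP}. In several space dimensions, the results known to us fix the order or the form of the constraint in advance; see \cite{K1} and the recent study of first order constraints for the wave equation \cite{K2}.

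Extending ref.~\cite{Z1}, Zenchuk \cite{Z2} considered the one-dimensional flow
\begin{equation}\label{flow}
u_t+w_{x_1}=0,\qquad w=w(u,u_x,u_{xx},\dots),\quad x=(x_1,\dots,x_M).
\end{equation}
He gave a sufficient condition on $F$ under which eq.~(\ref{flow}) reduces to the $M$-dimensional PDE $F(u,w)=0$ or, for a KdV-type nonlinearity, to $F(x_1+tu,w)=0$. He left open how rich the resulting solution space is.

Here we replace $F=0$ with an arbitrary PDE of arbitrary order $k\ge1$,
\begin{equation}\label{H}
H(t,x,u,u_x,\dots,\partial_x^ku)=0,
\end{equation}
and ask which reductions exist. We assume that $w$ has order $m\ge2$ and that its principal symbol $\ell(\xi)$ is irreducible over $\mathbb C$ at a generic point. This forces $M\ge3$, and in these dimensions it holds for a generic flux. For semilinear fluxes we show that reductions of all orders fall into three types (Theorem 1). For arbitrary fluxes we show that one reduction of high transversal order forces linearizability (Theorem 2).

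The proofs use three-wave resonances. Their role as an obstruction to additional integrals of motion is due to Zakharov and Schulman \cite{ZS}, and divisibility of symbols is a standard tool for symmetries \cite{SW}. For a constraint, the resonance relation holds only modulo an unknown characteristic polynomial, and the main work is to bound this polynomial. A one-dimensional precedent of Theorem 2 is Olver's theorem on noncharacteristic second order reductions of parabolic equations \cite{O}.

Sec.~\ref{s2} derives the resonance relation. Semilinear fluxes are treated in Sec.~\ref{s3} and arbitrary fluxes in Sec.~\ref{s4}. In Sec.~\ref{s5} we return to the function $F$ and the question of ref.~\cite{Z2}. Sec.~\ref{s6} contains conclusions.

\section{Compatibility condition and resonance relation}\label{s2}

All functions are analytic, and all statements are local, near generic points. We write $x=(x_1,y)$ and $\xi=(\xi_1,\xi_\perp)$. The total derivatives are $D_i$, and $D_t$ is the time derivative in virtue of $u_t=K$, where $K=-D_1w$. For a local function $G$, we denote by $G'$ its linearization, which is a differential operator, and by $G''(\phi,\psi)$ its second variation. We put
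\[
\omega=\xi_1\ell,\qquad \ell_0=\ell|_{\xi_1=0}\neq0,\qquad
\Omega_s=s(\xi+\eta)-s(\xi)-s(\eta),\qquad \Omega=\Omega_\omega .
\]
The form $\omega$ has no multiple factors, and $\xi_1$ is its only linear factor. The form $\Omega$ has degree $m$ in $\xi$ and in $\eta$. It is irreducible, because its lowest part in $\eta$ is $\eta\cdot\nabla\omega(\xi)$ and the derivatives of $\omega$ have no common factor.

We require that the principal symbol $\sigma(\xi)$ of $H$ be nonzero on $H=0$. Let $\E$ be the manifold defined by eq.~(\ref{H}) and all its $x$-derivatives. Constraints with the same $\E$ are identified. The variables $t$, $x$ and all derivatives of $u$ of order less than $k$ are independent on $\E$.

\medskip
{\bf Definition.} Eq.~(\ref{H}) is a {\it reduction} of eq.~(\ref{flow}) if $D_tH=0$ on $\E$. Its {\it transversal order} $k_\perp$ is the degree of $\sigma$ after all factors $\xi_1$ are removed.
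\medskip

If $u$ solves eq.~(\ref{H}) for every $t$, then the residual $E=u_t+w_{x_1}$ satisfies $H'E=-D_tH$. Thus reductions are exactly the constraints for which $E$ obeys the homogeneous equation $H'E=0$. This is the property established in Theorems 1 and 2 of ref.~\cite{Z2}.

\subsection{Second variation}

In this section $w$ may also depend on $x$ explicitly. Let $\K$ be the field of meromorphic functions on $\E$. We shall only meet the cases where $\ell$ is constant or $k>m$, so $\ell$ is irreducible over the algebraic closure $\bar\K$.

Let $N=\K[D]/\K[D]H'$ be the space of linear differential expressions in $\phi$ modulo $H'\phi=0$. Then $N\otimes_\K N$ consists of bilinear expressions in $\phi,\psi$. We filter it by the total order and write $\xi^\alpha\eta^\beta$ for $D^\alpha\phi\,D^\beta\psi$. The graded space is
\[
R=\K[\xi,\eta]/(\sigma(\xi),\sigma(\eta)).
\]
A nonzero polynomial of degree less than $k$ in each of $\xi,\eta$ is nonzero in $R$.

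For a reduction we have $D_tH=BH$ with some differential operator $B$. The first variation of this identity gives, on $\E$,
\begin{equation}\label{first}
BH'=H'_{[t]}+H'K',\qquad\mbox{that is,}\qquad (D_t-B)H'=H'(D_t-K'),
\end{equation}
where $H'_{[t]}$ is obtained by applying $D_t$ to the coefficients of $H'$. Hence the rule $D_t\phi=K'\phi$ defines an action on $N$. The second variation gives, in $N\otimes N$,
\begin{equation}\label{second}
(D_t-B)H''=-H'K''=H'D_1w''.
\end{equation}
By (\ref{first}), $B$ and $K'$ have the same principal symbol $-\omega$. Therefore $D_t-B$ acts on $R$ as multiplication by $\Omega$.

We may replace $K$ with any function $S$ equal to it on $\E$. If $S$ has order at most $r$, where $r\ge1$, and $s$ is its symbol of degree $r$, then
\begin{equation}\label{secondS}
(D_t-B_S)H''=-H'S'',
\end{equation}
and $D_t-B_S$ acts on $R$ as multiplication by $-\Omega_s$.

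We also need the filtration in which $D_1$ has a rational weight $\rho\in(0,1]$ and the other $D_i$ have weight 1. In that case $\sigma,\omega,\Omega,R$ refer to the weighted leading forms. Unless stated otherwise, $\rho=1$.

\medskip
{\bf Lemma 1.} Suppose that $\Omega$ is not a zero divisor in $\tilde R=R[\xi_1^{-1}]$; this is always so for $\rho=1$. Let $(D_t-B)h=H'D_1\Gamma$ in $N\otimes N$, and let $q$ be the leading form of the bilinear expression $\Gamma$. Then
\begin{equation}\label{res}
(\xi_1+\eta_1)\,q\,\sigma(\xi+\eta)=\Omega\,\bar h
\end{equation}
for some $\bar h\in\tilde R$. Let $j$ be the weight of the left side minus the weight of $\Omega$. If $\xi_1\nmid\sigma$, then $h$ has weight at most $j$, and (\ref{res}) holds in $R$ with $\bar h$ the class of $h$ of weight $j$.

{\it Proof.} The ring $\tilde R$ is a complete intersection, so it has no embedded components. Hence $\Omega$ is a zero divisor only if it vanishes on a product $\Sigma_1\times\Sigma_2$ of components of $\{\sigma=0\}$ over $\bar\K$, with $\Sigma_1\ne\{\xi_1=0\}$.

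Suppose this happens for $\rho=1$. Scaling $\xi$ and $\eta$ separately gives $\eta\cdot\nabla\omega(\xi)=\xi\cdot\nabla\omega(\eta)=0$ on the product. Since $\nabla\omega$ vanishes on no hypersurface, $\Sigma_1$ and $\Sigma_2$ are hyperplanes. Taking $\xi=\eta$ shows that $\omega=0$ on $\Sigma_1\cap\Sigma_2$, so $\Sigma_1\neq\Sigma_2$. Now $\omega(\xi+\eta)=\omega(\xi)+\omega(\eta)$ shows that $\omega$ is constant along $\Sigma_1\cap\Sigma_2$. Thus $\omega$ is a binary form and splits into linear factors, a contradiction.

Next, let $\mathcal P$ be the algebra of formal series of weighted homogeneous elements of $\K[\xi,\xi_1^{-1}]$, with weights decreasing to $-\infty$ and the product $P\circ Q=\sum\partial_\xi^\alpha P\,D^\alpha Q/\alpha!$. Its graded ring $\K[\xi,\xi_1^{-1}]$ is a domain. Hence $\tilde N=\mathcal P/\mathcal PH'$ has the graded space $\K[\xi,\xi_1^{-1}]/(\sigma)$, and $\tilde N\otimes N$ has the graded space $\tilde R$. By (\ref{first}), $D_t$ acts on $\tilde N$, and the equation for $h$ passes to $\tilde N\otimes N$.

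If $h$ has weight at most $j'>j$, then its class of weight $j'$ is annihilated by $\Omega$ and therefore vanishes. The weights form a discrete set, so finitely many such steps bring us to $j$. There the equation reads (\ref{res}). If $\xi_1\nmid\sigma$, then $R\subset\tilde R$, and the same descent works in $N\otimes N$. $\Box$

\subsection{Solutions of the resonance relation}

{\bf Lemma 2.} Let (\ref{res}) hold with $\rho=1$, where $q$ has degree at most $m$ in each of $\xi,\eta$ and is not divisible by $\Omega$. Then $k_\perp\le4m^4$. If $q$ has degree zero and $k_\perp>0$, then $\sigma$ is linear or proportional to $\ell$ or to $\xi_1\ell$.

{\it Proof.} We work over $\bar\K$. For generic constant vectors $e,e'$, the vector field
\[
V=(e'\cdot\nabla_\eta\Omega)\,e\cdot\nabla_\eta-(e\cdot\nabla_\eta\Omega)\,e'\cdot\nabla_\eta
\]
annihilates $\xi$ and $\Omega$. Let $\eta(\epsilon)=\epsilon v+\dots$ be its formal trajectory from $\eta=0$. The coefficients are polynomials in $\xi$, and $\Omega(\xi,\eta(\epsilon))=0$. If $\nabla\omega(\xi)\neq0$, then, as $e,e'$ vary, $v$ runs over the whole hyperplane $T_\xi=\{\eta\cdot\nabla\omega(\xi)=0\}$.

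Since $\Omega$ is irreducible and does not divide $q$, the restriction of $q$ to $\Omega=0$ has a nonzero initial form on $T_\xi$ for generic $\xi$. Hence
\[
q(\xi,\eta(\epsilon))=q_d(\xi)\epsilon^d+\dots,\qquad q_d\ne0 .
\]
The trajectory is a smooth branch of a plane curve of degree at most $m$, so $d\le m^2$ by B\'ezout's theorem. The field $V$ raises degrees by $m-1$, so $\deg q_d\le2m+d(m-1)\le m^3$.

Let $\pi\neq\xi_1$ be an irreducible factor of $\sigma$. Let $b\ge1$ and $\mu\geq0$ be its multiplicities in $\sigma$ and $q_d$. Put $X=\pi(\xi)$ and $Z=\pi(\xi+\eta(\epsilon))$, and let $\nu$ be the order of $Z$ in $\epsilon$ at a generic point of $X=0$.

If $\pi\nmid\omega$, then $\xi\cdot\nabla\pi=0\ne\xi\cdot\nabla\omega$ at that point. The two gradients are not parallel, so $\nu=1$. If $\pi=\ell$, then at that point
\[
(\xi_1+\eta_1)Z=\omega(\eta(\epsilon))=\omega(v)\epsilon^{m+1}+\dots .
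\]
Here $\omega(v)\ne0$, because $T_\xi$ contains $\xi$ and so differs from $\{\eta_1=0\}$. Thus $\nu=m+1$.

Substitute $\eta(\epsilon)$ into (\ref{res}) and pass to the completed local ring of $\{X=0\}$. In power series in $X,\epsilon$ over the function field of this hypersurface, we obtain
\begin{equation}\label{ideal}
qZ^b\in(X^b,\epsilon^k).
\end{equation}
Give $X$ the weight $\nu$ and $\epsilon$ the weight 1. The lowest form of $Z$ is $X+\theta\epsilon^\nu$ with $\theta\ne0$. The lowest form $\bar q$ of $q$ has weight $\delta\le d+\nu\mu$. All its terms contain $\epsilon^d$, so its degree $n$ in $X$ is at most $\mu$.

Suppose that $b>\mu$ and $k>\delta+\nu(n+1)$. By (\ref{ideal}), the polynomial $\bar q(X,1)(X+\theta)^b$, of degree $n+b$, has zero coefficients at $X^{b-1},\dots,X^{b-n-1}$. It therefore has at most $b$ terms. However, a nonzero polynomial with a nonzero root of multiplicity $b$ has at least $b+1$ terms (Haj\'os' lemma, a consequence of the Vandermonde determinant). Consequently, for each $\pi$,
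\[
b\le\mu\qquad\mbox{or}\qquad k\le d+\nu(2\mu+1).
\]
If $b\le\mu$ for all $\pi$, then $k_\perp\le\deg q_d\le m^3$. Otherwise $k\le m^2+(m+1)(2m^3+1)\le4m^4$.

If $q$ has degree zero, then $d=\mu=0$, and so $k\le\nu$ for each $\pi$. Thus either $k=1$, or $\ell$ is the only such factor and $k\le m+1<2m$. $\Box$

\section{Equation $u_t+(Lu+f(u))_{x_1}=0$}\label{s3}

Let $L$ be an operator of order $m\ge2$ with constant coefficients and no term of order zero.

\medskip
{\bf Theorem 1.} Let $w=Lu+f(u)$ with $f''\not\equiv0$. Suppose that $\ell$ is irreducible and that $v\cdot\nabla\ell\not\equiv0$ for every constant vector $v\ne0$. Then every reduction, whatever its order, is one of the following:
\begin{align}
&w=cu+\beta\,(x_1-tf'(u))+d(y),\label{I}\\
&\tau w_{x_1}+a\cdot\nabla u+bu+g=0,\label{II}\\
&u_{x_1x_1}=0.\label{III}
\end{align}
In (\ref{I}), $c$ and $\beta$ are constants and $d$ is an arbitrary function. In (\ref{II}), $\tau\in\{0,1\}$ and $a,b,g$ depend only on $t,x$. The case $\beta\neq0$ and eq.~(\ref{III}) occur only for quadratic $f$. Subject to this restriction, (\ref{I}) and (\ref{III}) are always reductions.

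{\it Proof.} Apply Lemmas 1 and 2 to eq.~(\ref{second}), with $h=H''$ and $q=f''$. Up to a factor, $\sigma$ is a linear form different from $\xi_1$, or $\ell$, or $\xi_1\ell$, or $\xi_1^k$. In each case we take $H$ solved for a highest derivative. In the last three cases the ratios of the coefficients of $\sigma$ are constant, so $H$ is $\sigma(D)u$ plus a function of lower order.

\medskip
{\it Case 1: $\sigma$ is linear and $\xi_1\nmid\sigma$.} By Lemma 1, $H''$ has order at most $1-m<0$, so it vanishes in $N\otimes N$. In solved form, $H''$ involves only derivatives which are independent on $\E$. Hence $H$ is affine, which is (\ref{II}) with $\tau=0$.

\medskip
{\it Case 2: $\sigma=\ell$.} By Lemma 1, $H''=h_0\phi\psi$ with $\Omega h_0=f''\omega(\xi+\eta)$. In $R$ we have $\omega(\xi+\eta)=\Omega$, so $h_0=f''$. Thus $H=w-Pu-d$, where $d=d(t,x)$ and $P$ is a linear operator of order less than $m$ with coefficients depending on $t,x$.

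On $\E$, $K$ equals the affine function $S=-D_1(Pu+d)$. Let $r\le m$ be its order and suppose $r\ge2$. Eq.~(\ref{secondS}) gives $\Omega_s=0$ in $R$. This is impossible, since $\Omega_s$ is a nonzero polynomial of degree less than $m$ in each of $\xi,\eta$. Hence $P$ is a function $c(t,x)$, and the compatibility condition reads
\[
H'D_1(cu+d)+c_tu+d_t=0\quad\mbox{on }\E.
\]
After subtraction of $cD_1H$, the left side has order at most $m$, with the symbol $\xi_1\nabla c\cdot\nabla\ell+c_{x_1}\ell$. This must be divisible by $\ell$. Therefore $\nabla c\cdot\nabla\ell=0$, and $c=c(t)$. The condition now becomes
\[
f'(u)d_{x_1}+c_tu+Ld_{x_1}+d_t=0 .
\]
If $f'''\not\equiv0$, it is equivalent to $d_{x_1}=c_t=d_t=0$. If $f'=\kappa u+\kappa_1$, it is equivalent to $\kappa d_{x_1}=-c_t$ and $d_t=-\kappa_1d_{x_1}$, and these equations imply $c_{tt}=0$. The solutions are exactly those in (\ref{I}).

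\medskip
{\it Case 3: $\sigma=\xi_1\ell$.} Write $H=D_1w+S$ with $S$ of order at most $m$. Then $K=S$ on $\E$, and $H''=D_1(f''\phi\psi)+S''$.

We first show that $S''$ contains no derivatives of $\phi,\psi$. Otherwise its leading form $p$ has positive degree, and the leading terms of (\ref{second}) give $\Omega p=0$ in $R$. (If $\deg p=1$, we use $\omega(\xi+\eta)=\Omega$ again.) Hence $p=0$ in $\tilde R$. Since $p$ has degree at most $m$ in $\eta$, it is divisible by $\ell(\xi)$. By symmetry,
\[
p=\lambda\,\ell(\xi)\ell(\eta),\qquad\lambda\neq0 .
\]
In particular, $S$ has order $m$. Let $s$ be its symbol and $s_0=s|_{\xi_1=0}$.

The equation $H'\phi=0$ expresses $D_1\ell(D)\phi$ through derivatives of order at most $m$. Hence $D_1S''$ has order at most $2m$ in $N\otimes N$. Now compare the terms of order $3m$ in (\ref{secondS}), using
\[
H'S''=LD_1S''+S'S''+D_1(f'S''),
\]
and set $\xi_1=\eta_1=0$, which is well defined on $R$. The terms containing $s_0(\xi+\eta)$ cancel, and we find that
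\[
\ell_0(\xi+\eta)\quad\mbox{divides}\quad\lambda\,(s_0(\xi)+s_0(\eta))\,\ell_0(\xi)\ell_0(\eta).
\]
So $s_0(\xi)+s_0(\eta)$ is a multiple of $\ell_0(\xi+\eta)$. The latter has mixed terms because $m\ge2$, and hence $s_0=0$. But the variation of $s_0$ with respect to the $m$th derivatives of $u$ is $\lambda\ell_0(\xi)\ell(\eta)\ne0$, a contradiction.

Thus $S=Pu+\theta(t,x,u)$ with a linear operator $P$, and $H''$ has the leading form $f''(\xi_1+\eta_1)$. Let $r\le m$ be the order of $S$. Suppose $\theta_{uu}\ne0$. Then (\ref{secondS}) forces $r=m$ and $f''(\xi_1+\eta_1)\Omega_s=\theta_{uu}\Omega$ in $R$. Both sides have degree less than $k$ in each of $\xi,\eta$, so this is an identity of polynomials. It contradicts the irreducibility of $\Omega$. Hence $\theta_{uu}=0$. Now (\ref{secondS}) gives $(\xi_1+\eta_1)\Omega_s=0$, so $r\le1$. This is (\ref{II}) with $\tau=1$.

\medskip
{\it Case 4: $\sigma=\xi_1^k$.} Write $H=\partial_{x_1}^ku+G$ with $G$ of order less than $k$.

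(a) {\it $G$ contains no $y$-derivatives.} Suppose otherwise. Let $\rho\in(0,1)$ be the maximum of $|\alpha_\perp|/(k-\alpha_1)$ over the derivatives $D^\alpha u$ entering $G$. For this weight $\omega=\xi_1\ell_0$, while $\sigma=\xi_1^k+\dots$ is monic in $\xi_1$ and has a factor different from $\xi_1$.

Each component of $\{\sigma=0\}$ projects onto the $\xi_\perp$-space. The two parts of $\Omega$ of lowest weight in $\eta$ are $\eta_1\ell_0(\xi)$ and $\xi_1\eta_\perp\cdot\nabla\ell_0(\xi)$. They cannot both vanish on $\Sigma_1\times\Sigma_2$ when $\Sigma_1\ne\{\xi_1=0\}$. So Lemma 1 applies.

If $\sigma$ has no linear terms, the part of (\ref{res}) linear in $\eta$ gives
\[
f''\xi_1\nabla\sigma=\bar h(\xi,0)\nabla\omega\quad\mbox{in }\ \K[\xi,\xi_1^{-1}]/(\sigma).
\]
Contracting with $(\rho\xi_1,\xi_\perp)$, we get $\bar h(\xi,0)\,\omega=0$. As $\omega$ and $\sigma$ are coprime in $\K[\xi,\xi_1^{-1}]$, it follows that $\bar h(\xi,0)=0$. Then $\sigma$ divides $\nabla\sigma$ in that ring, which is impossible.

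If $\sigma$ has a linear term, then $\sigma=\xi_1^k+e\cdot\xi_\perp$ with $e\neq0$ and $k\ge2$. Now $\xi_1\nmid\sigma$ and $j=1-m<0$, so the left side of (\ref{res}) vanishes in $R$. But $R$ is a polynomial ring with $\xi_1,\eta_1$ among its variables, and $\sigma(\xi+\eta)=(\xi_1+\eta_1)^k-\xi_1^k-\eta_1^k\ne0$ in it. This proves (a).

(b) {\it $H$ is affine.} By (a), $H'=D_1^k+\sum_{i<k}r_iD_1^i$. We now filter by the number of $y$-derivatives. The leading part of (\ref{first}) shows that $H'D_1$ is a left multiple of $H'$. The difference $H'D_1-D_1H'$ has order less than $k$, so it is zero. Hence $D_1r_i=0$, and the leading part of $B$ is $-\ell_0(D)D_1$.

Neither $H''$ nor the right side of (\ref{second}) contains $y$-derivatives of $\phi,\psi$. The terms of (\ref{second}) with $m$ such derivatives therefore give
\[
\ell_0(\xi+\eta)\,D_1H''(\phi,\psi)-\ell_0(\xi)\,H''(D_1\phi,\psi)-\ell_0(\eta)\,H''(\phi,D_1\psi)=0 .
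\]
The three polynomials are linearly independent, so $\sum_i(r_i'\psi)D_1^{i+1}\phi=0$. Eliminating $D_1^k\phi$, we obtain
\[
r'_{i-1}\psi=r_i\,r'_{k-1}\psi,\qquad 0\le i<k,\qquad r_{-1}=0 .
\]
If some $r_i$ is nonzero, the least such $i$ gives $r_{k-1}'\psi=0$, and then $r_i'\psi=0$ for all $i$. In any case the $r_i$ depend only on $t,y$, which proves (b).

(c) Now $H''=0$, and (\ref{second}) reads
\begin{equation}\label{ode}
H'D_1(f''\phi\psi)=0 .
\end{equation}
Its leading term gives $(\xi_1+\eta_1)^{k+1}\in(\xi_1^k,\eta_1^k)$, so $k\le2$. For $k=1$ we have (\ref{II}) with $\tau=0$.

For $k=2$, the coefficient of $\phi_{x_1}\psi_{x_1}$ in (\ref{ode}) is $6f'''u_{x_1}-4r_1f''$. Hence $f'''=0$ and $r_1=0$. Then (\ref{ode}) becomes $-3r_0f''D_1(\phi\psi)=0$, so $H=u_{x_1x_1}+g(t,x)$. On $\E$,
\[
D_tH=g_t+Lg_{x_1}+f'g_{x_1}+3f''g\,u_{x_1},
\]
which vanishes exactly when $g=0$. This is (\ref{III}). $\Box$

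\medskip
We add three remarks.
\begin{enumerate}
\item Every reduction has order at most $m+1$. The bound is attained by $w_{x_1}=a\cdot\nabla u$ with constant $a$.
\item On solutions of eq.~(\ref{flow}), eq.~(\ref{II}) is the linear first order equation $\tau u_t=a\cdot\nabla u+bu+g$. Its admissible coefficients depend on $L$ and $f$ and are governed by the usual determining equations of the nonclassical method \cite{BC}.
\item The hypotheses on $\ell$ cannot simply be dropped: for $L=\partial_{x_1}^2$ and quadratic $f$, the Novikov equations are reductions for every $M$.
\end{enumerate}

\subsection{Example}

The Zakharov--Kuznetsov equation \cite{ZK}
\[
u_t+uu_{x_1}+\Delta u_{x_1}=0,\qquad M\ge3,
\]
satisfies the hypotheses of Theorem 1. It therefore has no reductions of order greater than three, and in particular no analogue of the Novikov hierarchy. Its only second order reductions are
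\[
\Delta u+\tfrac12u^2=cu+\beta(x_1-tu)+d(y)\qquad\mbox{and}\qquad u_{x_1x_1}=0 .
\]
The latter defines an invariant subspace in the sense of ref.~\cite{GS}. With $u=Ax_1+C$ it gives $A_t+A^2=0$ and $C_t+AC+\Delta A=0$. For $A\neq0$ we obtain
\[
u=\frac{x_1+\nu+\Delta\mu\,\ln(t+\mu)}{t+\mu}+\frac{2|\nabla\mu|^2}{(t+\mu)^2},
\]
where $\mu(y)$ and $\nu(y)$ are arbitrary functions.

\section{Equation (\ref{flow}) with arbitrary $w$}\label{s4}

We now allow any nonlinear dependence of $w$ on $u$ and its derivatives.

\medskip
{\bf Theorem 2.} Let $w(u,u_x,\dots)$ be a flux of order $m\ge2$ whose principal symbol is irreducible at a generic point. Then exactly one of the following holds.
\begin{enumerate}
\item[(A)] Every reduction of eq.~(\ref{flow}) has $k_\perp\le4m^4$.
\item[(B)] One of the changes of variables
\begin{equation}\label{hod}
z=x_1-g(u),\ \ v=u\qquad\mbox{or}\qquad z=u,\ \ v=-x_1,
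\end{equation}
with $t,y$ unchanged, turns eq.~(\ref{flow}) into a linear, possibly inhomogeneous, equation for $v(t,z,y)$. In this case there are reductions of every positive transversal order.
\end{enumerate}

{\it Proof.} Suppose that there is a reduction with $k_\perp>4m^4$.

\medskip
{\it Step 1: an identity for $w''$.} In this step $w$ may depend on $x$. Since $\ell_0\ne0$, there is $\alpha$ with $|\alpha|=m$, $\alpha_1=0$ and $w_{u_\alpha}\not\equiv0$, where $u_\alpha=D^\alpha u$. Put
\[
\chi=\frac{w_{u_\alpha u_{x_1}}}{w_{u_\alpha}},\qquad
\Gamma=w''-(D_t+w'D_1)(\chi\phi\psi),
\]
where $D_t\phi=-D_1w'\phi$, and likewise for $\psi$.

The subtracted expression has total order at most $m+1$, and its part of that order is $\chi\Omega$. Hence $\Gamma$ has order at most $m$ in each argument. The monomial $\xi^\alpha\eta_1$ enters $\Omega$ with the coefficient $w_{u_\alpha}$, so it is absent from $\Gamma$. A multiple of $\Omega$ of degree at most $m$ in each of $\xi,\eta$ is a scalar multiple. Therefore, if $\Gamma\neq0$, its leading form $q$ is not divisible by $\Omega$. The coefficients of $\Gamma$ have order at most $2m+1<k$, so restriction to $\E$ does not change $q$.

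Eqs.~(\ref{first}) and (\ref{second}) give
\[
(D_t-B)\big(H''-H'D_1(\chi\phi\psi)\big)=H'D_1\Gamma .
\]
If $\Gamma\ne0$, Lemmas 1 and 2 yield $k_\perp\le4m^4$, contrary to our assumption. Hence
\begin{equation}\label{Gzero}
w''=(D_t+w'D_1)(\chi\phi\psi)
\end{equation}
identically. In particular, if $\chi\equiv0$, then $w$ is affine, and we take $g=0$ in (\ref{hod}).

\medskip
{\it Step 2: the form of the symbol.} Let $\chi\not\equiv0$ and put $p=\nabla u$. By (\ref{Gzero}), $w''$ has no terms of bidegree $(m,j)$ with $j\ge2$. Thus $\ell$, and with it $\chi$, depends on the jet only through $u$ and $p$. The terms of bidegree $(m,1)$ give
\begin{equation}\label{omp}
\omega_{p_i}=\chi\,\xi_1\,\omega_{\xi_i},\qquad i=1,\dots,M .
\end{equation}
Cross-differentiation yields
\[
(\chi_{p_j}-\chi^2\delta_{1j})\,\omega_{\xi_i}=(\chi_{p_i}-\chi^2\delta_{1i})\,\omega_{\xi_j}.
\]
Since $\omega$ is not a power of a linear form, $\chi_{p_i}=\chi^2\delta_{1i}$. Hence $\chi=1/(\gamma(u)-p_1)$ for some function $\gamma$. The fields $\partial_{p_i}-\chi\xi_1\partial_{\xi_i}$ annihilate
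\[
\zeta_1=\chi\xi_1,\qquad\zeta_j=\xi_j+\chi\xi_1p_j\quad(j\ge2).
\]
So (\ref{omp}) says that $\omega$ is a function of $u$ and $\zeta$ only.

\medskip
{\it Step 3: linearization.} If $\gamma\not\equiv0$, use the first change (\ref{hod}) with $g'=1/\gamma$. If $\gamma\equiv0$, use the second. Eq.~(\ref{flow}) states that the form $u\,dx_1-w\,dt$ is closed for each $y$, and both changes satisfy $dv\wedge dz=du\wedge dx_1$. The new equation is therefore $v_t+\tilde w_z=0$, where $\tilde w$ is $w$ written in the new variables. It may depend on $z$, but not on $t$ or $y$.

By the chain rule, the new symbol variables are $\tilde\xi=(\gamma\zeta_1,\zeta_\perp)$ in the first case and $\tilde\xi=(-\zeta_1,\zeta_\perp)$ in the second. In both cases $\xi_1=(D_1z)\tilde\xi_1$, and variations transform as $\delta u=(D_1z)\,\delta v$. Hence $\tilde\omega(\tilde\xi)=\omega(\xi)$. The symbol of $\tilde w$ is thus irreducible and, by Step 2, independent of $\nabla v$. This means that $\tilde\chi\equiv0$.

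The given reduction is carried to a reduction of the new equation. Its transversal order is unchanged, since $\xi\mapsto\tilde\xi$ is an invertible linear map which rescales $\xi_1$. Step 1, applied to $\tilde w$, shows that $\tilde w$ is affine.

Finally, whenever (\ref{hod}) gives a linear equation, its coefficients do not depend on $y$. Then $\partial_{x_2}^kv=0$ is a reduction of transversal order $k$ for every $k\ge1$. Thus (A) and (B) exclude each other. $\Box$

\medskip
Two remarks are in order.
\begin{enumerate}
\item The proof gives a direct test. In case (B) identity (\ref{Gzero}) holds, so $w$ is quasilinear and satisfies (\ref{omp}). Hence (A) holds for every flux that is nonlinear in the highest derivatives. It also holds for every non-affine flux whose symbol does not depend on $\nabla u$.
\item Theorem 2 does not bound the multiplicity of $\xi_1$ in $\sigma$. For a constraint with $\xi_1\nmid\sigma$, such as $F(u,w)=0$, the transversal order is the ordinary order.
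\end{enumerate}

\subsection{Example}

Let $M\ge3$. By the first remark, the Monge--Amp\`ere flux $w=\det(u_{x_ix_j})$ belongs to case (A), so $k_\perp\le64$. The same is true of every non-affine flux $w=\Delta\varphi(u)+f(u)$ with $\varphi'\neq0$. On the other hand, the flux
\[
w=\sum_{i=1}^M\mathcal D_i^2u,\qquad
\mathcal D_1=\frac{1}{1-u_{x_1}}D_1,\qquad
\mathcal D_j=D_j+u_{x_j}\mathcal D_1\quad(j\ge2),
\]
belongs to case (B). The change $z=x_1-u$ gives $v_t+\Delta v_z=0$, and $\mathcal D_2^ku=0$ is a reduction for every $k$.

\section{On the function $F$ and the richness of the solution space}\label{s5}

The condition imposed on $F(p,q)$ in ref.~\cite{Z2} is
\begin{equation}\label{FF}
F_{pp}F_q^2-2F_{pq}F_pF_q+F_{qq}F_p^2=0\quad\mbox{on }F=0,\qquad F_q\neq0 .
\end{equation}
On the curve $F=0$, written as $q=g(p)$, the left side equals $-F_q^3g''$. So (\ref{FF}) means that this curve is a straight line, and the arbitrary functions in $F$ do not affect the reduction. A superposition of such lines over a spectral parameter is again a line. The solutions of ref.~\cite{Z2} therefore satisfy
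\[
u_t+cu_{x_1}=0\qquad\mbox{or}\qquad u_t+\beta(1+tu_{x_1})=0,
\]
that is, they are travelling or uniformly accelerated waves. The question of complete integrability posed there has a negative answer for that scheme. Theorems 1 and 2 go further: they limit what any other single constraint can add.

For any flux, with no assumption on its symbol, the exact condition for $w=G(t,x,u)$ to be a reduction is
\[
(w'-G_u)D_1G+G_t=0\quad\mbox{on }\E .
\]
It holds for $G=cu+d(y)$ with every $w$. It holds for $G=cu+\beta(x_1+tu)+d(y)$ with $w=-\frac12u^2+f(u_x,u_{xx},\dots)$. This recovers both theorems of ref.~\cite{Z2}.

For a particular flux, (\ref{FF}) need not be necessary. Take any function $g$, any local function $\Lambda\neq0$, and
\[
w=g(u)+\Lambda\sum_{j\ge2}\Big(D_j-\frac{u_{x_j}}{u_{x_1}}D_1\Big)^2x_1 .
\]
With $x_1=X(t,u,y)$, the constraint $w=g(u)$ becomes $\Delta_yX=0$, and on it the flow becomes $X_t=g'(u)$. So this curved relation is a reduction. Its solutions are $x_1=tg'(u)+X_0(u,y)$ with $X_0$ harmonic in $y$.

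\section{Conclusions}\label{s6}

We have studied reductions of the one-dimensional flow (\ref{flow}) to an $M$-dimensional PDE, without any restriction on the order or form of that PDE. For the semilinear fluxes of Theorem 1, the relations of refs.~\cite{Z1,Z2}, in the form (\ref{I}), are the only reductions apart from linear first order equations and $u_{x_1x_1}=0$. For an arbitrary flux with irreducible symbol, reductions of high transversal order exist exactly when one of the changes (\ref{hod}) linearizes the equation.

Several questions remain open. Reducible symbols are not treated, and these include all fluxes of order $m\ge2$ with $M=2$. Neither are fluxes of first order. For a general nonlinear flux we have not bounded the multiplicity of $\xi_1$ in the symbol of a reduction, and we do not claim that the constant $4m^4$ is optimal.

\end{document}
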